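# A short proof of the Cauchy formula for nonsymmetric Jack polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\alpha$ be an indeterminate and put $\mathbb F=\mathbb Q(\alpha)$. The monic nonsymmetric Jack polynomials $E_\eta$ (see §2) form a basis of $\mathbb F[x_1,\dots,x_n]$, indexed by the compositions $\eta\in\mathbb Z_{\ge0}^n$. Dunkl [D1] and Sahi [S] considered the kernel

$$\Omega=\prod_{i=1}^n\frac1{1-x_iy_i}\prod_{i,j=1}^n\frac1{(1-x_iy_j)^{1/\alpha}}=\sum_\eta q_\eta(x)\,y^\eta$$

and the scalar product given by $\langle x^\eta,q_\gamma\rangle=\delta_{\eta\gamma}$.

A *box* of $\eta$ is a pair $s=(i,j)$ with $1\le j\le\eta_i$. Its *arm* is $a(s)=\eta_i-j$ and its *leg* is

$$l(s)=\#\{k>i\mid j\le\eta_k\le\eta_i\}+\#\{k<i\mid j\le\eta_k+1\le\eta_i\}.$$

Put

$$d_\eta=\prod_{s\in\eta}\bigl(\alpha(a(s)+1)+l(s)+1\bigr),\qquad d'_\eta=\prod_{s\in\eta}\bigl(\alpha(a(s)+1)+l(s)\bigr),\qquad F_\eta=d_\eta E_\eta .$$

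We give a short proof of Sahi's orthogonality and norm theorem ([S], Theorems 1.1 and 1.2).

**1.1. Theorem.** *We have $\langle F_\eta,F_\gamma\rangle=\delta_{\eta\gamma}\,d_\eta d'_\eta$. Equivalently,*

$$\Omega=\sum_\eta\frac{d_\eta}{d'_\eta}\,E_\eta(x)E_\eta(y).\tag{1}$$

Sahi obtains orthogonality by showing that each Cherednik operator is self-adjoint, a calculation later shortened by Dunkl ([D2], §2). For the norms he reduces to partitions by the action of the simple transpositions on the $E_\eta$. He then evaluates $F_\eta(1^n)$ and applies Stanley's norm and evaluation formulas [St] for symmetric Jack polynomials.

Baker and Forrester [BF] avoid the symmetric theory, using instead the norms on the torus and the asymptotics of an integral. The book [DX] has an algebraic treatment, the closest in spirit to ours, which combines degree-changing recurrences with the action of the transpositions. For the Macdonald analogue see [MN], [Ma] and [CL]; the last of these obtains the norms by varying the number of nonsymmetric variables.

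The proof below uses only the definition of the $E_\eta$ as eigenfunctions. Every composition is built from the empty one by two moves: the cyclic shift $\Phi$ of Knop and Sahi, and appending a zero. We expand $\Omega$ in the products $E_\eta(x)E_\gamma(y)$. One first-order equation for $\Omega$ gives the effect of the first move on the coefficients, and setting $x_n=y_n=0$ gives the effect of the second. These rules determine every coefficient, so orthogonality and the norms come out of a single induction. We need no self-adjointness, no formula for the action of transpositions, no evaluation formula, no second scalar product and no symmetric Jack polynomials.

The three lemmas we use are elementary and have known sources. Lemma 2.1 and its proof are from [KS] (Corollaries 3.3 and 4.2). The matching of boxes in Lemma 3.1 occurs in [KS] and [S]. Lemma 3.2 is essentially a generating-function form of Dunkl's relation $T_i\rho_i=T_ix_i+k$ ([D1]; see [D2], §2). All three are proved here. The new point, as far as we know, is that they suffice for the whole theorem.

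The same induction recovers the two auxiliary results of [S] (Theorems 1.3 and 1.4 there), although we do not need them for Theorem 1.1. Put

$$l'_i=\#\{k<i\mid\eta_k\ge\eta_i\}+\#\{k>i\mid\eta_k>\eta_i\},\qquad e_\eta=\prod_{(i,j)\in\eta}(\alpha j+n-l'_i),$$

and let $P_\lambda$ be the monic symmetric Jack polynomial of a partition $\lambda$.

**1.2. Corollary.** $F_\eta(1^n)=e_\eta$.

**1.3. Corollary.** *$P_\lambda/d'_\lambda=\sum_\eta E_\eta/d'_\eta$, where $\eta$ runs over the distinct rearrangements of $\lambda$.*

In [S] the left side is written $J_\lambda/j_\lambda$. The two forms agree because $J_\lambda=c_\lambda P_\lambda$ and $j_\lambda=c_\lambda d'_\lambda$, where $c_\lambda$ is the lower hook product [St].

## 2. Preliminaries

Let $s_{ij}$ exchange $x_i$ and $x_j$, and put $N_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$. The Cherednik operators [C] are

$$\xi_i=\alpha x_i\partial_i+\sum_{j<i}N_{ij}x_j+\sum_{j>i}x_jN_{ij}.$$

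By definition ([Op]; [KS], §§2–3), the $E_\eta$ are their joint eigenbasis. More precisely, $E_\eta$ is homogeneous of degree $|\eta|=\sum\eta_i$, it contains $x^\eta$ with coefficient $1$, and

$$\xi_iE_\eta=\bar\eta_iE_\eta,\qquad \bar\eta_i=\alpha\eta_i-l'_i .$$

The coefficients of $\alpha$ in these eigenvalues determine $\eta$. Hence a joint eigenfunction equals $E_\eta$ as soon as its eigenvalues lie in $\alpha\eta_i+\mathbb Z$ and it contains $x^\eta$ with coefficient $1$. We allow $n=0$, with $E_\emptyset=1$.

The last operator will play a special role. Since $N_{nj}x_j=x_nN_{nj}-1$, we have

$$H:=\xi_n+n-1=x_nD,\qquad\text{where}\quad D=\alpha\partial_n+\sum_{j<n}N_{nj}.$$

Thus

$$HE_\eta=h_\eta E_\eta,\qquad h_\eta=\alpha\eta_n+\#\{k\mid\eta_k<\eta_n\}.\tag{2}$$

Following [KS], put

$$\Phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1),\qquad(\Phi f)(x)=x_nf(x_n,x_1,\dots,x_{n-1}).$$

A nonempty composition is uniquely of the form $\Phi\eta$ if its last part is positive, and of the form $(\eta,0)$ otherwise.

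**2.1. Lemma.** *We have $E_{\Phi\eta}=\Phi E_\eta$. Setting $x_n=0$ sends $E_{\Phi\eta}$ to $0$ and $E_{(\eta,0)}$ to $E_\eta$.*

*Proof:* For $i<n$, the terms of $\xi_i$ that do not involve the index $n$ commute with $x_n$. So they pass through $\Phi$ with their indices raised by one. For the remaining terms of $\xi_1,\dots,\xi_n$ we have

$$x_nN_{in}\Phi=\Phi N_{i+1,1}x_1,\qquad N_{ni}x_i\Phi=\Phi x_{i+1}N_{1,i+1},\qquad x_n\partial_n\Phi=\Phi(x_1\partial_1+1),$$

the second because $N_{ni}$ commutes with $x_ix_n$. Therefore

$$\xi_i\Phi=\Phi\xi_{i+1}\quad(i<n),\qquad\xi_n\Phi=\Phi(\xi_1+\alpha).\tag{3}$$

Since also $\Phi x^\eta=x^{\Phi\eta}$, the criterion above gives $\Phi E_\eta=E_{\Phi\eta}$. In particular $x_n$ divides $E_{\Phi\eta}$.

For $i<n$, setting $x_n=0$ kills the term $x_nN_{in}$ of $\xi_i$ and commutes with the other terms, which form the operator $\xi_i$ in $n-1$ variables. The same criterion now gives $E_{(\eta,0)}|_{x_n=0}=E_\eta$. ∎

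## 3. The recursion lemmas

The first lemma concerns the right side of (1), and the second concerns the left side.

**3.1. Lemma.** *Appending a zero to $\eta$ changes neither $d_\eta$ nor $d'_\eta$. Moreover*

$$d_{\Phi\eta}=(h_{\Phi\eta}+1)\,d_\eta,\qquad d'_{\Phi\eta}=h_{\Phi\eta}\,d'_\eta .$$

*Proof:* An empty last row has no boxes and is counted in no leg. This gives the first assertion.

Match the box $(i,j)$ of $\eta$ with the box $(i-1,j)$ of $\Phi\eta$ if $i>1$, and with $(n,j+1)$ if $i=1$. Matched boxes have equal arms. They also have equal legs:

- If $i>1$, only the first row of $\eta$ changes its position relative to the box. It is counted, both before and after, exactly when $j\le\eta_1+1\le\eta_i$.
- If $i=1$, the condition $j\le\eta_k\le\eta_1$ becomes the equivalent condition $j+1\le\eta_k+1\le\eta_1+1$.

The one unmatched box of $\zeta=\Phi\eta$ is $s=(n,1)$. It has $a(s)+1=\zeta_n$ and $l(s)=\#\{k\mid\zeta_k<\zeta_n\}$, so $\alpha(a(s)+1)+l(s)=h_\zeta$. ∎

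Operators act on power series degree by degree. They act in the variables $x$ unless a superscript indicates otherwise.

**3.2. Lemma.** $H\Omega=(H+1)(x_ny_n\Omega)$.

*Proof:* Put

$$K=(1-x_ny_n)\,\Omega=\prod_{i<n}\frac1{1-x_iy_i}\prod_{i,j=1}^n\frac1{(1-x_iy_j)^{1/\alpha}}.$$

The first product does not involve $x_n$, and the second is symmetric in $x$. Hence

$$\frac{\alpha\partial_nK}{K}=\sum_{j=1}^n\frac{y_j}{1-x_ny_j},$$

and for $j<n$,

$$\frac{N_{nj}K}{K}=\frac1{x_n-x_j}\left(1-\frac{1-x_jy_j}{1-x_ny_j}\right)=-\frac{y_j}{1-x_ny_j}.$$

When we add these, only the term $j=n$ survives, so $DK=y_nK/(1-x_ny_n)=y_n\Omega$. Multiplying by $x_n$ gives $H(\Omega-x_ny_n\Omega)=x_ny_n\Omega$. ∎

## 4. The Cauchy formula

*Proof of Theorem 1.1:* For each $n\ge0$ there is a unique expansion

$$\Omega=\sum_{\eta,\gamma}r_{\eta,\gamma}\,E_\eta(x)E_\gamma(y).$$

Here $r_{\emptyset,\emptyset}=1$. Also $r_{\eta,\gamma}=r_{\gamma,\eta}$, because $\Omega$ is unchanged when $x$ and $y$ are exchanged.

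Permuting the $x_i$ and the $y_i$ simultaneously fixes $\Omega$, so $x_ny_n\Omega=\Phi^x\Phi^y\Omega$. By (2) and Lemma 2.1, Lemma 3.2 therefore reads

$$\sum_{\eta,\gamma}h_\eta\,r_{\eta,\gamma}\,E_\eta(x)E_\gamma(y)=\sum_{\eta,\gamma}(h_{\Phi\eta}+1)\,r_{\eta,\gamma}\,E_{\Phi\eta}(x)E_{\Phi\gamma}(y).$$

No composition ending in $0$ occurs as an index of $E$ on the right, and $h_{\Phi\eta}\ne0$. Comparing coefficients and using the symmetry of $r$, we get

$$r_{\Phi\eta,\Phi\gamma}=\frac{h_{\Phi\eta}+1}{h_{\Phi\eta}}\;r_{\eta,\gamma},\qquad r_{\Phi\eta,(\gamma,0)}=r_{(\gamma,0),\Phi\eta}=0.\tag{4}$$

Setting $x_n=y_n=0$ turns $\Omega$ into the kernel in $n-1$ variables. So Lemma 2.1 also gives

$$r_{(\eta,0),(\gamma,0)}=r_{\eta,\gamma}.\tag{5}$$

Rules (4) and (5) cover every pair of compositions with $n\ge1$ parts. By induction on $n+|\eta|$, they determine all the coefficients from $r_{\emptyset,\emptyset}=1$. By Lemma 3.1, the quantities $\delta_{\eta\gamma}d_\eta/d'_\eta$ obey the same rules, and they have the same initial value. This proves (1).

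To translate (1) into the scalar product, fix a degree. Let $Q$ be the coefficient matrix of $\Omega$ in the monomials, write $E_\eta=\sum_\mu A_{\eta\mu}x^\mu$, and put $R=\operatorname{diag}(d_\eta/d'_\eta)$. Then (1) says that $Q=A^tRA$. In particular $Q$ is invertible, so the scalar product is well defined, and the Gram matrix of the monomials is $Q^{-1}$. The Gram matrix of the $E_\eta$ is thus $AQ^{-1}A^t=R^{-1}$. Different degrees are orthogonal by definition. Hence $\langle F_\eta,F_\gamma\rangle=\delta_{\eta\gamma}d_\eta d'_\eta$. ∎

**Remark:** Lemma 3.2 also yields Sahi's identities $\xi_i^x\Omega=\xi_i^y\Omega$ directly. It says that $(H^x+1)K=\Omega$, and by symmetry $(H^y+1)K=\Omega$. Since $H^x$ and $H^y$ commute, $H^x\Omega=H^y\Omega$, which is the case $i=n$. The other cases follow by descending induction from $s_i^x\Omega=s_i^y\Omega$ and the relation $\xi_i=s_i\xi_{i+1}s_i+s_i$ of [KS], §3, where $s_i=s_{i,i+1}$.

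## 5. The binomial formula

The two corollaries follow from a known expansion (see [BF], §2), which we prove by the same two moves. For $u\in\mathbb F$ put

$$[u]_\eta=\prod_{i=1}^n\prod_{k=1}^{\eta_i}(u+\bar\eta_i-k\alpha).$$

The substitution $j=\eta_i-k+1$ shows that $[n+\alpha]_\eta=e_\eta$.

**5.1. Lemma.** $\displaystyle\prod_{i=1}^n(1-x_i)^{-u/\alpha}=\sum_\eta\frac{[u]_\eta}{d'_\eta}\,E_\eta(x)$.

*Proof:* Call the left side $B$ and write $B=\sum b_\eta E_\eta$. Since $B$ is symmetric, we have $x_nB=\Phi B$ and $N_{nj}((1-x_n)B)=-B$. Hence

$$D\bigl((1-x_n)B\bigr)=(u-\alpha-n+1)B .$$

Multiplying by $x_n$ and using (3), we get

$$HB=(\xi_n+u-\alpha)\Phi B=\Phi(\xi_1+u)B .$$

Thus $h_{\Phi\eta}b_{\Phi\eta}=(u+\bar\eta_1)b_\eta$. Setting $x_n=0$ gives $b_{(\eta,0)}=b_\eta$, and $b_\emptyset=1$.

By (3), $\overline{\Phi\eta}=(\bar\eta_2,\dots,\bar\eta_n,\bar\eta_1+\alpha)$, so $[u]_{\Phi\eta}=(u+\bar\eta_1)[u]_\eta$. Appending a zero leaves the existing $\bar\eta_i$ unchanged, so $[u]_{(\eta,0)}=[u]_\eta$. By Lemma 3.1, $[u]_\eta/d'_\eta$ therefore satisfies the same recursions as $b_\eta$, with the same initial value. ∎

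*Proof of Corollary 1.2:* At $y=1^n$ the kernel $\Omega$ becomes the product in Lemma 5.1 with $u=n+\alpha$. Comparing the coefficients of $E_\eta(x)$ there and in (1) gives $F_\eta(1^n)/d'_\eta=e_\eta/d'_\eta$. ∎

*Proof of Corollary 1.3:* Let $V_\lambda$ be the span of the $E_\eta$ with $\eta$ a rearrangement of $\lambda$. For this corollary only, we quote two standard facts from [KS], §2. First, $V_\lambda$ is $S_n$-stable and its symmetric elements are the multiples of $P_\lambda$. Second, among these $E_\eta$ only $E_\lambda$ contains the monomial $x^\lambda$.

For such $\eta$, the pairs $(\eta_i,l'_i)$ are a rearrangement of the pairs $(\lambda_i,i-1)$, so $e_\eta=e_\lambda\ne0$. Take $u=n+\alpha$ in Lemma 5.1. The left side is symmetric, hence so is its component $e_\lambda\sum_\eta E_\eta/d'_\eta$ in $V_\lambda$. Thus $\sum_\eta E_\eta/d'_\eta$ is a multiple of $P_\lambda$, and the coefficient of $x^\lambda$ shows that the factor is $1/d'_\lambda$. ∎
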